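\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand{\qed}{\hfill{\vrule height 1ex width 1ex depth -.1ex}}
\def\rr{{\bf R}}
\def\cc{{\bf C}}
\def\zz{{\bf Z}}
\def\one{{\bf 1}}
\def\proof{\noindent{\it Proof. }}

\begin{document}

\title{Weak tilings of the integers\\ whose period has two prime factors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle


\section{Introduction}
\label{intro}

\begin{definition}\label{def-weight}
A {\em weight} on an abelian group $G$ is a positive definite function
$w:G\to[0,\infty)$ with $w(0)=1$. A finite set $A\subset G$ is a
{\em pd-tile} of $G$ if there is a weight $w$ with $\one_A*w=1$, that is,
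\[
\sum_{y\in A}w(x-y)=1\quad\hbox{for all }x\in G.
\]
A finite group $G$ is {\em pd-flat} if each of its pd-tiles $A$ is a tile:
$A\oplus B=G$ for some $B\subset G$.
\end{definition}

These notions come from work on Fuglede's conjecture \cite{Fug} that a set in
$\rr^d$ is a translational tile exactly when it is {\em spectral}, meaning that
it carries an orthogonal basis of exponentials. The conjecture fails for
$d\geq 2$ (see \cite{Tao}, \cite{KM}, \cite{Zhang}). For bounded subsets of the
line it reduces, by \cite{DL} and \cite{FS}, to a problem about finite sets
$A\subset\{0,1,2,\dots\}$ and their polynomials $A(x)=\sum_{y\in A}x^y$. In the
form studied by Konyagin and {\L}aba \cite{KL}, the problem is whether the first
two of the following properties are equivalent.

\smallskip
(T) $A$ tiles $\zz$ by translations.

\smallskip
(S) There are $\#A$ real numbers $\theta_j$ with
$A(e^{2\pi i(\theta_j-\theta_k)})=0$ whenever $j\neq k$.

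\smallskip
(W) $A$ is a pd-tile of $\zz$.

\smallskip
Write $\Phi_s$ for the $s$-th cyclotomic polynomial, and $S_A$ for the set of
prime powers $s$ with $\Phi_s(x)\mid A(x)$. Coven and Meyerowitz \cite{CM}
introduced two conditions:

\smallskip
(T1) $\#A=\prod_{s\in S_A}\Phi_s(1)$;

\smallskip
(T2) $\Phi_{s_1\cdots s_k}(x)\mid A(x)$ for all pairwise coprime
$s_1,\dots,s_k\in S_A$.

\smallskip\noindent
They showed that these conditions are sufficient for (T), that (T1) is
necessary, and that (T2) is necessary when $\#A$ has at most two prime divisors.
A proof that (T2) is always necessary appears in \cite{Pra}. Since (T1) and (T2)
imply (S) \cite{L}, the remaining issue is the passage from (S) to (T).

Property (W) is the natural intermediate step. Lev and Matolcsi \cite{LM} found
that spectral sets tile in this weak sense, and used this to prove Fuglede's
conjecture for convex bodies. The finite version, and the term pd-flat, are due
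to Kiss, Matolcsi, Matolcsi and Somlai \cite{KMMS}. In the language of coding
theory, the pd-tiles are the sets that attain Delsarte's linear programming
bound (Lemma \ref{delsarte} below). Every spectral subset of a pd-flat group is
a tile, and so one is led to ask:

\begin{question}\label{question}
Which cyclic groups are pd-flat?
\end{question}

Weak tiling implies tiling when the period is a prime power; see
\cite[Lemma 3.5]{WS}. In the other direction, a pd-tile that is neither a tile
nor spectral was found in \cite{KLMS2}, and pd-tiles that do not tile have
recently been constructed in cyclic groups \cite{PD}, \cite{WS}. The example in
\cite{WS} has period $324000=2^53^45^3$.

For two primes the evidence has been mixed. After partial results in \cite{MK},
\cite{KMSV}, \cite{Mal}, Song and Wang \cite{SW} proved that spectral subsets of
$\zz_{p^aq^b}$ tile. Their proof works with orthogonal projections built from
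the spectrum, which a pd-tile does not provide. On the other hand, Kiss,
Londner, Matolcsi and Somlai \cite{KLMS1} showed that if $A$ too is replaced by
a nonnegative function, then the analogue of (T2) can fail for two primes.

We determine the sets of primes for which the answer to Question
\ref{question} is always positive.

\begin{theorem}\label{two-primes}
Let $p,q$ be distinct primes and $N=p^aq^b$. Then $\zz_N$ is pd-flat. Moreover,
for each weight $w$ on $\zz_N$ there is a set $B$ such that
\[
\one_A*w=1\ \Longrightarrow\ A\oplus B=\zz_N
\]
for all $A\subset\zz_N$.
\end{theorem}

This contains the theorem of Song and Wang, and its proof is short and
elementary. It also has consequences that do not follow formally from theirs.
Unlike spectrality, (W) is easily seen to pass to direct summands, and we obtain
the following statement about polynomials.

\begin{theorem}\label{polynomials}
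Suppose that every root of $A(x)$ on the unit circle is a root of unity of order
$p^iq^j$, where $p,q$ are two fixed primes. Then (T), (S), (W) and (T1)--(T2)
are equivalent to each other and to

\smallskip
(S$'$) for some $d\geq1$ and some finite nonempty $C\subset\zz^d$, the sum
$(A\times\{0\}^{d-1})+C$ is direct and is a spectral set.

\smallskip\noindent
In particular, if $A\times C$ is spectral for some finite nonempty
$C\subset\zz^d$, then $A$ is spectral and tiles $\zz$.
\end{theorem}

No third prime can be admitted in Theorem \ref{two-primes}.

\begin{theorem}\label{three-primes}
For any three distinct primes $p,q,r$ there is a set of integers that is a
pd-tile modulo some $N=p^aq^br^c$ but fails (T1), and hence tiles neither
$\zz_N$ nor $\zz$. For the primes $2,3,5$ one can take $N=1800$ and a set of
$60$ elements.
\end{theorem}

\begin{corollary}\label{dichotomy}
Let $\Pi$ be a set of primes. The cyclic groups whose orders are products of
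primes in $\Pi$ are all pd-flat if and only if $\#\Pi\leq2$.
\end{corollary}

We do not decide whether (S) implies (T) in general. Corollary \ref{dichotomy}
identifies the sets of primes for which this implication can be deduced, with
arbitrary exponents, from weak tiling alone.

The induction that proves Theorem \ref{two-primes} is modelled on \cite{CM},
with Lemma \ref{reduction} in the role of Sands's theorem \cite{Sands}. The
removal of a digit at which $A$ does not branch is related to absorption in
\cite{Mal}. The idea of restricting the denominators of differences of residue
counts is taken from \cite{SW}, where it is applied to the first digit in a
minimal spectral counterexample. Our main new step is Lemma \ref{step}. It
yields such a restriction at every digit from positive definiteness alone, so
that the restrictions for $p$ and for $q$ can be played against each other.

Theorem \ref{three-primes} is proved, as in \cite{PD} and \cite{WS}, by
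interleaving two tiles that share a weight. The new ingredient there is the
weight (\ref{e.weight}). A set of $60$ integers with a periodic weak tiling is
also mentioned in \cite{WS}, without a claim of positive definiteness. We have
not seen that example, and it may be related to ours.


\section{Preliminaries}
\label{prel}

For a function $f$ on a finite abelian group $G$ and a character $\chi$, put
$\widehat f(\chi)=\sum_xf(x)\chi(x)$. Thus $f$ is positive definite exactly when
$\widehat f\geq0$. Given a weight $w$, let
\[
n(w)=\frac{\#G}{\sum_x w(x)},
\]
and call a nonempty set $F\subset G$ {\em $w$-free} if $w(x-y)=0$ for all
distinct $x,y\in F$. The first lemma is Delsarte's bound \cite{Del}.

\begin{lemma}\label{delsarte}
A $w$-free set has at most $n(w)$ elements. We have $\one_A*w=1$ if and only if
$A$ is $w$-free and $\#A=n(w)$.
\end{lemma}

\proof
If $F$ is $w$-free, then
\[
\#F=\sum_{x,y\in F}w(x-y)
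=\frac1{\#G}\sum_\chi\widehat w(\chi)\,|\widehat{\one_F}(\chi)|^2
\geq\frac{(\#F)^2}{n(w)}.
\]
In the case of equality, $\widehat w\,\widehat{\one_F}$ vanishes at all
nontrivial characters, so $\one_F*w$ is the constant $\#F/n(w)=1$. Conversely,
if $\one_A*w=1$, evaluating at the points of $A$ shows that $A$ is $w$-free, and
summing over $G$ gives $\#A=n(w)$.
\qed

\bigskip

Let $G=\zz_N$ and $\one_A*w=1$. The values of $\widehat{\one_A}$ at characters
of the same order are Galois conjugates. Hence
\begin{equation}\label{e.zeros}
\chi\neq1,\ \widehat w(\chi)>0\ \Longrightarrow\
\widehat{\one_A}(\psi)=0\hbox{ for all $\psi$ of the same order as $\chi$}.
\end{equation}
It follows that the equation $\one_A*w=1$ survives when $w(x)$ is replaced by
the average of $w(ux)$ over the units $u$ of $\zz_N$. This average is a weight,
it does not depend on $A$, and it is {\em radial}: its value at $x$ depends only
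on $\gcd(x,N)$.

From here to the end of Section \ref{sec-two}, we assume that $N=p^aq^b$ with
$a,b\geq0$, that $w$ is a radial weight on $\zz_N$, and that $\one_A*w=1$. Every
definition and statement has a counterpart with $p$ and $q$ interchanged, which
we use freely.

Identify $\zz_N$ with $\zz_{p^a}\times\zz_{q^b}$. The {\em $p$-digits} of an
element are the base $p$ digits of its first coordinate, numbered $0,\dots,a-1$
from the least significant. The $q$-digits are those of the second coordinate in
base $q$. An element $x$ has {\em level} $(i,j)$ if $\gcd(x,N)=p^iq^j$. So if
$x-y$ has level $(i,j)$, then $i$ is the first position at which the $p$-digits
of $x$ and $y$ differ, with $i=a$ if there is none. We write $w[i,j]$ for the
value of $w$ at level $(i,j)$. We also put $H_{ij}=p^iq^j\zz_N$ and
\[
c(i,j)=\sum_{\chi\ {\rm of\ order}\ p^iq^j}\widehat w(\chi)\ \geq\ 0.
\]

An {\em $(i,j)$-box} is a nonempty intersection of $A$ with a coset of $H_{ij}$.
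The indices are regarded as part of the box. Let $X$ be an $(i,j)$-box with
$i<a$. Its {\em $p$-children} are the $(i+1,j)$-boxes contained in it. We call
$X$ {\em $p$-thin} if it has only one $p$-child, and {\em $p$-even} if it has
$p$ of them, all of the same size.

If $i<a$ and $j<b$, the {\em array} of $X$ is the $p\times q$ matrix $(n_{st})$,
where $n_{st}$ counts the elements of $X$ whose $i$-th $p$-digit is $s$ and
whose $j$-th $q$-digit is $t$. We call $X$ {\em additive} if
\[
n_{st}-n_{s't}-n_{st'}+n_{s't'}=0\quad\hbox{for all }s,s',t,t'.
\]

\begin{lemma}\label{boxes}
Let $X$ be an $(i,j)$-box with $i<a$.

(i) Suppose that $w[i,j]>0$. If $j=b$, then $X$ is $p$-thin. If $j<b$, then $X$
is $p$-thin or $q$-thin.

(ii) If $j=0$ and $c(i+1,0)>0$, then $X$ is $p$-even.

(iii) If $j<b$ and $c(i+1,j+1)>0$, then $X$ is additive.

(iv) Suppose that $X$ is additive. If $X$ is $p$-thin, then it is $q$-even. If
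$X$ is $p$-even, then so are all its $q$-children.
\end{lemma}

\proof
(i) No difference of elements of $A$ has level $(i,j)$, because $A$ is $w$-free.
For $j=b$ this is the assertion. For $j<b$ it says that any two nonzero entries
of the array share a row or a column. All of them must then lie in a single row
or a single column.

(ii), (iii) For (iii), let $M=p^{i+1}q^{j+1}$, and let $f$ be the function on
$\zz_M$ that counts the elements of $A$ in each residue class. By
(\ref{e.zeros}), $f$ is a linear combination of characters whose orders divide
$M/p$ or $M/q$. So $f$ is the sum of a function of period $M/p$ and a function
of period $M/q$, which gives additivity. For (ii) take $M=p^{i+1}$; then $f$ has
period $p^i$.

(iv) Any two rows of the array differ by a constant vector. If some row is zero,
all rows are therefore constant. If the row sums are equal, all rows coincide.
\qed


\section{Proof of Theorem \ref{two-primes}}
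\label{sec-two}

For $0\leq i<a$ and $0\leq j\leq b$, define
\[
g(i,j)=\sum_{x\in H_{ij}\setminus H_{i+1,j}}w(x),\qquad
h(i,j)=\sum_{k=0}^ic(k,j).
\]
Thus $g(i,j)$ is the total mass of $w$ at the levels $(i,l)$ with $l\geq j$. In
particular $g(i,j)$ is nonnegative and nonincreasing in $j$, and
\begin{equation}\label{e.drop}
w[i,j]>0\iff g(i,j)>g(i,j+1),
\end{equation}
where we set $g(i,b+1)=0$.

By Poisson summation,
\[
m(i,j):=p^iq^j\sum_{x\in H_{ij}}w(x)=\sum_{k\leq i,\ l\leq j}c(k,l).
\]
Since $p^{i+1}q^jg(i,j)=p\,m(i,j)-m(i+1,j)$, we obtain
\begin{equation}\label{e.first}
p^{i+1}g(i,0)=(p-1)h(i,0)-c(i+1,0)
\end{equation}
and, for $j<b$,
\begin{equation}\label{e.main}
p^{i+1}q^j\big(q\,g(i,j+1)-g(i,j)\big)=(p-1)h(i,j+1)-c(i+1,j+1).
\end{equation}
The signs in these identities will allow us to cut $A$ repeatedly into equal
parts. The next definition records what has to be preserved at each cut.

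\begin{definition}\label{def-regular}
An $(i,j)$-box $X$ is {\em regular} if the following hold.

(R1) If $k<i$ and $g(k,j)>0$, then the $(k,j)$-box containing $X$ is $p$-thin.

(R2) If $i\leq k<a$ and $g(k,j)=0$, then every $(k,j)$-box contained in $X$ is
$p$-thin or $p$-even.
\end{definition}

The $(0,0)$-box $A$ is regular. Indeed, $h(k,0)\geq c(0,0)>0$, so if $g(k,0)=0$
then $c(k+1,0)>0$ by (\ref{e.first}), and Lemma \ref{boxes}(ii) applies.

\begin{lemma}\label{step}
Let $X$ be a regular $(i,j)$-box with $i<a$.

(i) If $X$ is $p$-thin or $g(i,j)=0$, then $X$ is $p$-thin or $p$-even, and its
$p$-children are regular.

(ii) If $j<b$ and $h(i,j+1)>0$, then $X$ is $q$-even, and its $q$-children are
regular.

(iii) If $X$ is not $p$-thin and $g(i,j)>0$, then $j<b$, the box $X$ is $q$-thin
or $q$-even, and its $q$-children are regular.
\end{lemma}

\proof
Part (i) is immediate from the definition.

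Before turning to (ii) and (iii), we show that for $j<b$ the $q$-children of $X$
are regular provided that
\begin{equation}\label{e.left}
\begin{array}{l}
\hbox{whenever $i\leq k<a$, $g(k,j)=0$, and $Z\subset X$ is a $p$-even}\\
\hbox{$(k,j)$-box, the $q$-children of $Z$ are $p$-even.}
\end{array}
\end{equation}
Condition (R1) is inherited, since $g(k,j+1)>0$ implies $g(k,j)>0$, and a
$q$-child of a $p$-thin box is $p$-thin. For (R2), let $i\leq k<a$ and
$g(k,j+1)=0$, and let $Z\subset X$ be a $(k,j)$-box. We need each $q$-child of
$Z$ to be $p$-thin or $p$-even. This is clear if $Z$ is $p$-thin, so suppose
that it is not. If $g(k,j)=0$, then $Z$ is $p$-even by (R2), and (\ref{e.left})
applies. If $g(k,j)>0$, then $w[k,j]>0$ by (\ref{e.drop}), so $Z$ is $q$-thin.
Moreover, the left side of (\ref{e.main}) at $(k,j)$ is negative, so
$c(k+1,j+1)>0$ and $Z$ is additive. By Lemma \ref{boxes}(iv), $Z$ is $p$-even,
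and it coincides as a set with its only $q$-child.

\medskip
(ii) Let $e\leq i$ be the least index with $c(e,j+1)>0$. If $e\leq k<a$ and
$g(k,j)=0$, then the left side of (\ref{e.main}) at $(k,j)$ is zero, while
$h(k,j+1)>0$. Hence $c(k+1,j+1)>0$, and we conclude that
\begin{equation}\label{e.additive}
e\leq k<a,\ g(k,j)=0\ \Longrightarrow\ \hbox{all $(k,j)$-boxes are additive}.
\end{equation}
Together with Lemma \ref{boxes}(iv), this proves (\ref{e.left}).

For $k\leq i$, let $X_k$ be the $(k,j)$-box containing $X$. We show by induction
that $X_k$ is $q$-even for $e\leq k\leq i$. If $e=0$, then $X_e$ is $q$-even by
Lemma \ref{boxes}(ii). If $e>0$, the right side of (\ref{e.main}) at $(e-1,j)$
equals $-c(e,j+1)<0$, so $g(e-1,j)>0$. Then $X_{e-1}$ is $p$-thin by (R1) and
additive by Lemma \ref{boxes}(iii). It is therefore $q$-even, and it has the
same elements as $X_e$.

Now let $e\leq k<i$, with $X_k$ being $q$-even. If $g(k,j)>0$, then $X_{k+1}$
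has the same elements as $X_k$, by (R1). If $g(k,j)=0$, then $X_k$ is additive
by (\ref{e.additive}), so its $p$-children are $q$-even. In both cases $X_{k+1}$
is $q$-even.

\medskip
(iii) If $j=b$, then $w[i,b]>0$ and $X$ would be $p$-thin. So $j<b$, and by (ii)
we may assume that $h(i,j+1)=0$. Then (\ref{e.main}) gives
\[
g(i,j+1)\leq g(i,j)/q<g(i,j),
\]
whence $w[i,j]>0$. By Lemma \ref{boxes}(i), $X$ is $q$-thin. Every $(k,j)$-box
inside $X$ is then $q$-thin as well, and (\ref{e.left}) holds trivially.
\qed

\begin{lemma}\label{denominators}
Let $X$ be a regular $(0,j)$-box, let $i<a$, and let $u\equiv u'\pmod{p^i}$.
Then
\[
\#\{x\in X:\ x\equiv u\ ({\rm mod}\ p^{i+1})\}
-\#\{x\in X:\ x\equiv u'\ ({\rm mod}\ p^{i+1})\}
\ \in\ \frac{\#X}{p^i}\,\zz[1/q].
\]
\end{lemma}

\proof
Starting from $X$, subdivide as follows. Let $Y$ be a regular $(k,l)$-box with
$k\leq i$. If Lemma \ref{step}(iii) applies to $Y$, replace $Y$ by its
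$q$-children. Otherwise Lemma \ref{step}(i) applies; we then replace $Y$ by its
$p$-children if $k<i$, and keep $Y$ if $k=i$.

Each replacement increases $k+l$, so the process ends. It partitions $X$ into
$(i,l)$-boxes, with varying $l$, each of which is $p$-thin or $p$-even. Such a
box $Y$ has $\#X/(p^\alpha q^\beta)$ elements for some $\alpha\leq i$ and
$\beta\geq0$, and it contributes $0$ or $\pm\#Y$ to the difference in question.
\qed

\bigskip

We say that $A$ {\em does not branch at the $k$-th $p$-digit}, where $k<a$, if
all $(k,0)$-boxes are $p$-thin.

\begin{lemma}\label{reduction}
Let $N>1$. After interchanging $p$ and $q$ if necessary, we have $a\geq1$ and
one of the following holds:

(a) $A$ does not branch at some $p$-digit;

(b) $w[0,j]=0$ for all $j$.
\end{lemma}

\proof
If $w[0,0]>0$, then Lemma \ref{boxes}(i), applied to the box $A$, gives (a).
Suppose that $w[0,0]=0$. If $N$ is a prime power, this is (b). We may therefore
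assume that $a,b\geq1$ and that (b) fails for both primes, so that we can define
\[
i_0=\min\{i:\ w[i,0]>0\}\geq1,\qquad j_0=\min\{j:\ w[0,j]>0\}\geq1.
\]
Put $n=\#A$, and let $U(i,j)$ be the statement that each coset of $H_{ij}$
contains exactly $n/(p^iq^j)$ elements of $A$. We will prove $U(i,j)$ for all
$i\leq i_0$ and $j\leq j_0$.

For $j<j_0$ we have $g(0,j+1)=g(0,j)>0$, so $h(0,j+1)>0$ by (\ref{e.main}).
Repeated use of Lemma \ref{step}(ii) shows that for $j\leq j_0$ all
$(0,j)$-boxes are regular and $U(0,j)$ holds. By symmetry, $U(i,0)$ holds for
$i\leq i_0$, and the counterpart of Lemma \ref{denominators} applies to the
$(i,0)$-boxes.

Let $i<i_0$ and $j<j_0$, and assume $U(i+1,j)$ and $U(i,j+1)$. Let $(n_{st})$ be
the array of an $(i,j)$-box, and consider
\[
\delta=\frac{p^iq^j}{n}\,(n_{st}-n_{s't}-n_{st'}+n_{s't'}).
\]
Each of $n_{st}-n_{s't}$ and $n_{st'}-n_{s't'}$ is a difference of the kind
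treated in Lemma \ref{denominators}, for a regular $(0,j+1)$-box with
$n/q^{j+1}$ elements. Hence $\delta\in\zz[1/q]$. Pairing the four terms the
other way, and interchanging the primes, we find that $\delta\in\zz[1/p]$. Thus
$\delta$ is an integer.

On the other hand, the array has row sums $n/(p^{i+1}q^j)$ and column sums
$n/(p^iq^{j+1})$. Its entries are nonnegative and bounded by both numbers, so
\[
|\delta|\leq\frac2{\max(p,q)}<1.
\]
Therefore $\delta=0$ for all $s,s',t,t'$. An additive array with equal row sums
and equal column sums is constant. This proves $U(i+1,j+1)$, and the claim
follows by induction on $i+j$.

In particular $U(1,j_0)$ holds, so no $(0,j_0)$-box is $p$-thin. Since
$w[0,j_0]>0$, Lemma \ref{boxes}(i) shows that $j_0<b$ and that all these boxes
are $q$-thin. So $A$ does not branch at the $j_0$-th $q$-digit.
\qed

\bigskip

For $I\subset\{0,\dots,a-1\}$ and $J\subset\{0,\dots,b-1\}$, let $F_{I,J}$
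consist of the elements of $\zz_N$ whose $p$-digits vanish outside $I$ and whose
$q$-digits vanish outside $J$. It has $p^{\#I}q^{\#J}$ elements, and the levels
of its nonzero differences form the set
\[
L_{I,J}=\big((I\cup\{a\})\times(J\cup\{b\})\big)\setminus\{(a,b)\}.
\]
We call $(I,J)$ a {\em type} of $w$ if $w$ vanishes at all levels in $L_{I,J}$
and $p^{\#I}q^{\#J}=n(w)$.

\begin{lemma}\label{unique}
The weight $w$ has at most one type.
\end{lemma}

\proof
Let $(I,J)$ and $(I',J')$ be types. Both $L_{I\cup I',J\cap J'}$ and
$L_{I\cap I',J\cup J'}$ are contained in $L_{I,J}\cup L_{I',J'}$. Hence the sets
$F_{I\cup I',J\cap J'}$ and $F_{I\cap I',J\cup J'}$ are $w$-free. The product of
their cardinalities is $n(w)^2$, so by Lemma \ref{delsarte} each has exactly
$n(w)$ elements. Comparing powers of $p$ and of $q$, we get
$\#(I\cup I')=\#(I\cap I')$ and $\#(J\cup J')=\#(J\cap J')$.
\qed

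\begin{lemma}\label{exists}
The weight $w$ has a type $(I,J)$, and the level $(i,j)$ of any nonzero element
of $A-A$ satisfies $i\in I$ or $j\in J$.
\end{lemma}

\proof
We use induction on $N$, the case $N=1$ being trivial. Let $N>1$ and apply Lemma
\ref{reduction}. In case (a), let $k$ be the position of a $p$-digit at which
$A$ does not branch. In case (b), let $k=0$.

Let $\pi:\zz_N\to\zz_{N/p}$ be the map that deletes the $k$-th $p$-digit, and
let $\sigma$ be the increasing bijection from $\{0,\dots,a-1\}$ to
$\{0,\dots,a\}\setminus\{k\}$. From the description of levels by digits,
\begin{equation}\label{e.levels}
x-y\hbox{ has level }(\sigma(i),j)\ \Longrightarrow\
\pi(x)-\pi(y)\hbox{ has level }(i,j).
\end{equation}
Define a radial function on $\zz_{N/p}$ by $w'[i,j]=w[\sigma(i),j]$. By
(\ref{e.levels}), the matrix $(w'(x-y))$ is the principal submatrix of
$(w(x-y))$ indexed by the elements whose $k$-th $p$-digit is $0$. It is
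therefore positive semidefinite, and $w'$ is a weight.

\medskip
{\bf Case (a).} No element of $A-A$ has a level of the form $(k,j)$, so
(\ref{e.levels}) applies to all pairs in $A$. In particular $\pi$ is one-to-one
on $A$. Given $x'\in\zz_{N/p}$, consider the elements of $A$ whose $p$-digits
$0,\dots,k-1$ agree with those of $x'$. They all have the same $k$-th $p$-digit.
Insert this digit into $x'$ at position $k$ (or insert $0$ if there are no such
elements), and call the result $x$. Then no $x-y$ with $y\in A$ has a level of
the form $(k,j)$, so
\[
\sum_{y\in A}w'(x'-\pi(y))=\sum_{y\in A}w(x-y)=1.
\]
Thus $\one_{\pi(A)}*w'=1$, and $n(w')=\#A=n(w)$. If $(I',J)$ is the type
supplied by the inductive hypothesis, then $(\sigma(I'),J)$ has the required
properties.

\medskip
{\bf Case (b).} Let $A_s$ consist of the elements of $A$ whose $0$-th $p$-digit
is $s$. Since $w(x-y)=0$ whenever $x$ and $y$ differ in that digit, we have
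$\one_{\pi(A_s)}*w'=1$ for each $s=0,\dots,p-1$. In particular $n(w)=p\,n(w')$.
Apply the inductive hypothesis to each $\pi(A_s)$. By Lemma \ref{unique}, the
type $(I',J)$ that it supplies is the same for all $s$. Put
$I=\{0\}\cup\sigma(I')$. By (b), $(I,J)$ is a type of $w$. Differences within
one $A_s$ have the required levels by (\ref{e.levels}), and all other
differences have $i=0\in I$.
\qed

\bigskip

We can now finish the proof of Theorem \ref{two-primes}. As explained in Section
\ref{prel}, we may assume that $w$ is radial. If no set satisfies $\one_A*w=1$,
there is nothing to prove. Otherwise let $(I,J)$ be the unique type of $w$, and
put $B=F_{I^c,J^c}$, with complements taken in $\{0,\dots,a-1\}$ and
$\{0,\dots,b-1\}$. If $A$ is any set with $\one_A*w=1$, then Lemma \ref{exists}
gives $(A-A)\cap(B-B)=\{0\}$, and $\#A\cdot\#B=n(w)\cdot\#B=N$. Hence
$A\oplus B=\zz_N$.
\qed

\bigskip

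{\bf Remark.} Because $B$ depends only on $w$, the theorem extends to measurable
sets. Let $w$ be a weight on $\zz$ of period $N=p^aq^b$, and let
$\Omega\subset\rr$ satisfy $\sum_{k\in\zz}w(k)\one_\Omega(x-k)=1$ for almost all
$x$. For almost every $x$, the set $A_x=\zz\cap(\Omega-x)$ then satisfies
$\one_{A_x}*w=1$. Its elements are distinct modulo $N$, since $w=1$ on $N\zz$.
So all these sets tile $\zz$ with $B+N\zz$, and $\Omega$ tiles $\rr$ with the
same translations.


\section{Proof of Theorem \ref{polynomials}}
\label{sec-poly}

We prove that (S) $\Rightarrow$ (S$'$) $\Rightarrow$ (W) $\Rightarrow$
(T1)--(T2), and that (T) $\Rightarrow$ (W). This is enough, since (T1)--(T2)
imply both (T) \cite[Theorem A]{CM} and (S) \cite[Theorem 1.5]{L}. For the first
implication, take $d=1$ and $C=\{0\}$.

\medskip
\noindent{\bf (S$'$) implies (W):}
Identify $\zz$ with the first coordinate axis of $\zz^d$, and put $E=A\oplus C$.
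By assumption there is a set $\Lambda\subset\rr^d$ with $\#\Lambda=\#E$ such
that the vectors $(e^{2\pi i\lambda\cdot y})_{\lambda\in\Lambda}$, $y\in E$,
form an orthogonal basis of $\cc^\Lambda$. Following \cite{LM}, let
\[
v(x)=\frac1{(\#E)^2}\Big|\sum_{\lambda\in\Lambda}e^{2\pi i\lambda\cdot x}\Big|^2 .
\]
This is a weight on $\zz^d$, and Parseval's identity gives $\one_E*v=1$. In
particular $v$ vanishes at the nonzero elements of $E-E$, and hence at those of
$C-C$. For $x\in\zz$, put
\[
w(x)=\frac1{\#C}\sum_{z,z'\in C}v(x+z-z').
\]
Then $w\geq0$ and $w(0)=1$. Up to a positive factor, $w$ is the restriction to
$\zz$ of $v*\one_C*\one_{-C}$, so it is positive definite. Finally,
\[
\sum_{y\in A}w(x-y)=\frac1{\#C}\sum_{z\in C}(\one_E*v)(x+z)=1.
\]

\medskip
\noindent{\bf (W) implies (T1)--(T2):}
By Herglotz's theorem, $w(x)=\int\zeta^x\,d\nu(\zeta)$ for a probability measure
$\nu$ on the unit circle. The equation $\one_A*w=1$ says that
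$A(\bar\zeta)\,d\nu(\zeta)$ is the unit mass at $1$. So $\nu$ is carried by $1$
and the roots of $A(x)$. By hypothesis, $w$ then has a period $N=p^aq^b$, and it
defines a weight on $\zz_N$. As in the remark above, the elements of $A$ are
distinct modulo $N$. By Theorem \ref{two-primes}, $A$ tiles $\zz$ and $\#A$
divides $N$. Now (T1) and (T2) follow from \cite[Theorems B1 and B2]{CM}.

\medskip
\noindent{\bf (T) implies (W):}
Tilings of $\zz$ by a finite set are periodic \cite[Lemma 1.2]{CM}, so
$A\oplus B=\zz_M$ for some $M$ and $B$. The periodic extension of
$\one_B*\one_{-B}/\#B$ is the required weight.

\medskip
The last assertion of the theorem is the case of (S$'$) in which the second
summand is $\{0\}\times C$.
\qed


\section{Proof of Theorem \ref{three-primes}}
\label{sec-three}

We show that Lemma \ref{unique} has no analogue for three primes. Choose powers
$P,Q,R>1$ of $p,q,r$ respectively such that
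\begin{equation}\label{e.sizes}
\max(Q,R)\leq P\leq QR.
\end{equation}
For instance, take $Q,R\geq p$, and let $P$ be the least power of $p$ exceeding
$\max(Q,R)$. Put $M=(PQR)^2$, and identify $\zz_M$ with
$\zz_{P^2}\times\zz_{Q^2}\times\zz_{R^2}$.

Let $K$ be one of $P,Q,R$. Denote by $u_0,u_1,u_2,s_0,s_1$ the uniform
probability distributions on the sets
\[
\zz_{K^2},\qquad K\zz_{K^2},\qquad\{0\},\qquad
\zz_{K^2}\setminus K\zz_{K^2},\qquad K\zz_{K^2}\setminus\{0\},
\]
in this order. A character of $\zz_{K^2}$ has {\em class} $0$ if it is trivial,
class $1$ if it is nontrivial but trivial on $K\zz_{K^2}$, and class $2$
otherwise. The Fourier transforms of our five functions depend only on the
class:
\[
\begin{array}{c|ccccc}
\hbox{class}&\widehat u_0&\widehat u_1&\widehat u_2&\widehat s_0&\widehat s_1\\
\hline
0&1&1&1&1&1\\
1&0&1&1&-1/(K-1)&1\\
2&0&0&1&0&-1/(K-1)
\end{array}
\]
Define a function on $\zz_M$ by
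\begin{equation}\label{e.weight}
\begin{split}
w={}&PR(Q-1)\,s_0\otimes s_0\otimes u_0+R(P-Q)\,s_0\otimes u_1\otimes s_0\\
&+(QR-P)\,u_1\otimes s_1\otimes s_0+(P-R)\,s_1\otimes s_1\otimes u_1\\
&+(R-1)\,s_1\otimes u_2\otimes s_1+u_2\otimes u_2\otimes u_2,
\end{split}
\end{equation}
and, writing $[K]=\{0,1,\dots,K-1\}$, let
\[
F_0=P\zz_{P^2}\times[Q]\times[R],\qquad
F_1=[P]\times Q\zz_{Q^2}\times R\zz_{R^2}.
\]

\begin{lemma}\label{common}
The function $w$ is a weight, and $\one_{F_0}*w=\one_{F_1}*w=1$.
\end{lemma}

\proof
We have $w\geq0$ by (\ref{e.sizes}). The first five terms of (\ref{e.weight})
vanish at $0$, so $w(0)=1$. At a character whose three components have classes
$i,j,k$, the table gives
\[
\widehat w=\left\{
\begin{array}{ll}
1-\widehat s_1(i)&\hbox{if }k=2,\\[2mm]
\dfrac{P-R}{P-1}\,\big(1-\widehat s_1(j)\big)&\hbox{if }k\leq1,\ i=2,\\[3mm]
\dfrac{QR-P}{Q-1}\,\big(1-\widehat s_0(k)\big)&\hbox{if }i,k\leq1,\ j=2,\\[3mm]
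\dfrac{R(P-Q)}{R-1}\,\big(1-\widehat s_0(i)\big)&\hbox{if }i,j\leq1,\ k=1,\\[3mm]
QR\,\big(1-\widehat s_0(i)\big)&\hbox{if }i\leq1,\ j=1,\ k=0,\\[2mm]
QR\,\big(1+(P-1)\widehat s_0(i)\big)&\hbox{if }i\leq1,\ j=k=0.
\end{array}\right.
\]
Here the transforms at $i,j,k$ are taken with $K=P,Q,R$ respectively. All these
values are nonnegative, so $w$ is a weight. The value at the trivial character
is $PQR$, so $n(w)=PQR=\#F_0=\#F_1$.

By Lemma \ref{delsarte} it remains to check that both sets are $w$-free. If
$(x,y,z)\in F_0-F_0$, then $s_0(x)=s_1(y)=s_1(z)=0$. If $(x,y,z)\in F_1-F_1$,
then $s_1(x)=s_0(y)=s_0(z)=0$. In either case the first five terms of
(\ref{e.weight}) vanish at $(x,y,z)$.
\qed

\bigskip

Regard $F_0$ and $F_1$ as subsets of $\{0,\dots,M-1\}$. Let $\ell$ be any one of
$p,q,r$, and let $K=\ell^e$ be the corresponding one of $P,Q,R$. Put $N=\ell M$,
and define $A\subset\{0,\dots,N-1\}$ by
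\[
A(x)=F_0(x^\ell)+(x+x^2+\dots+x^{\ell-1})F_1(x^\ell).
\]
Let $W(\ell x)=w(x)$, and let $W$ vanish on the rest of $\zz_N$. Extension by
zero from a subgroup preserves positive definiteness, so $W$ is a weight.
Applying Lemma \ref{common} in each residue class modulo $\ell$, we get
$\one_A*W=1$.

One of the sets $F_0,F_1$ is equidistributed modulo $K$, so its polynomial is
divisible by $\Phi_{\ell^k}$ for $1\leq k\leq e$. The other is equidistributed
over the multiples of $K$ modulo $K^2$, so its polynomial is divisible by
$\Phi_{\ell^k}$ for $e<k\leq2e$. Neither polynomial has any further divisor
$\Phi_{\ell^k}$ with $k\geq1$, because $\Phi_{\ell^k}(1)=\ell$ and $\ell^{e+1}$
does not divide $PQR$. Thus no $\Phi_{\ell^k}$ with $k\geq1$ divides both.

If $k\geq1$ and $\Phi_{\ell^{k+1}}(x)=\Phi_{\ell^k}(x^\ell)$ divided $A(x)$,
then sorting the exponents modulo $\ell$ would show that $\Phi_{\ell^k}$ divides
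both $F_0(x)$ and $F_1(x)$. So $S_A$ contains at most one power of $\ell$. But
$\#A=\ell PQR$ is divisible by $\ell^2$, and (T1) fails. By
\cite[Theorem B1]{CM}, $A$ does not tile $\zz$, and therefore does not tile
$\zz_N$.

The choice $(P,Q,R)=(5,2,3)$ satisfies (\ref{e.sizes}). With $\ell=2$ it gives
$\#A=60$ and $N=1800$.
\qed


\end{document}
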